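# Multi-Pivot Quicksort on Memory Hierarchies and the Exact Cost of Cache-Oblivious Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-pivot quicksort owes its speed to its cache behavior, but a computer has several caches, and a strategy tuned to one may be wrong for another. This paper determines, up to a factor $1+\varepsilon$ and a constant number of scans, which numbers of cache misses a comparison-based sorting algorithm can attain for all cache sizes at once. The caches are large, and they either share one block size or have blocks that are small compared with the cache. It turns out that for every sorting algorithm some multi-pivot quicksort is as good on every level simultaneously. The information-theoretic bounds of the individual levels cannot in general be met together. On $k$ levels the worst-case loss is exactly a factor $1/(k(2^{1/k}-1))$, and for cache-oblivious sorting it is exactly $\lg e\approx1.4427$. The lower bounds hold for randomized algorithms on random inputs. They rest on an inequality that limits how much a single key can learn between two of its cache misses.

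## 1. Introduction

A partitioning step with many pivots does the work of several steps of classical quicksort while reading the data only once. Suppose that $N$ keys are sorted with a cache of $M$ cells, organized in blocks of $B$ cells. Throughout, $\lg$ is the binary logarithm and
$$n=\lg(N/B),\qquad m=\lg(M/B).$$
A step with about $M/B$ pivots costs one *pass*, that is, about $N/B$ cache misses, and it yields $m$ bits about the position of each key. So about $n/m$ passes suffice. An information-theoretic argument shows that they are necessary [2].

Now consider two caches, with exponents $m_1$ and $m_2=1.5\,m_1$. Steps sized for the small cache waste a third of each pass through the large one. Steps sized for the large cache need two passes through the small one, where the information bound asks for only $1.5$. One might hope that some other way of organizing the comparisons serves both caches. We show that there is none, and we describe the trade-off for any number of caches.

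### 1.1 History and Related Work

Quicksort with many pivots goes back to samplesort [12]. LaMarca and Ladner [16] used it to reduce cache misses. Kushagra et al. [15] and Nebel, Wild, and Martínez [18] traced the speed of two- and three-pivot quicksort to memory traffic. Aumüller, Dietzfelbinger, and Klaue [6] analyzed a partitioning method for any number of pivots. They found that its number of scanned elements predicts the misses in the first-level cache, but not those in the second-level cache. This raises the question of what multi-pivot quicksort, or any sorting algorithm, can achieve on a whole hierarchy.

For one cache, the basic bounds are due to Aggarwal and Vitter [2]; see also [4]. Aggarwal et al. [1] obtained lower bounds for hierarchies by adding up the bounds of the individual levels. Frigo et al. [13] showed that a *cache-oblivious* algorithm, which knows neither $M$ nor $B$, can be within a constant factor of optimal whenever $M\ge B^2$. They asked how much an algorithm can gain from knowing the cache. Brodal and Fagerberg [10] proved that some assumption relating $M$ and $B$ is needed. Their argument plays two block sizes against each other and gives no separation when $B$ is fixed. Bilardi and Peserico [9] constructed computation graphs for which no schedule suits all hierarchies.

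The closest earlier result concerns searching. Bender et al. [8] proved that cache-oblivious search costs exactly $\lg e$ times as much as cache-aware search. Their lower bound is about one root-to-leaf path in a static structure. In sorting, keys move and are handled in batches, and the known lower bounds control only the total information gained. We know of no earlier determination of the constant for sorting, or of the trade-off between two cache sizes.

### 1.2 Contributions

(i) We show that every comparison-based sorting algorithm follows a *plan*. A plan is a family of nested partitions of the interval $[0,n]$, in which the partition for exponent $m$ has pieces of length at most $m$. Up to small errors, the number of passes through each cache is at least the average number of pieces (Theorem 3.2). Even for one cache this is stronger than the information bound, since it shows that $n/m$ must be rounded up.

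(ii) We give a multi-pivot quicksort that carries out any plan (Theorem 4.2). Hence every sorting algorithm is matched by a multi-pivot quicksort, up to a factor $1+\varepsilon$ and $O(1)$ passes, on all large caches simultaneously (Theorem 5.1). This holds for an arbitrary common block size. It also holds for all block sizes $B\le M^\beta$ at once, where $\beta>0$ depends on $\varepsilon$.

(iii) Questions about memory hierarchies thereby become questions about subdividing an interval. We find that the worst-case loss on $k$ levels is $1/(k(2^{1/k}-1))$ (Theorem 6.3), and that the cost of cache-obliviousness is $\lg e$ (Theorem 6.4).

*Advice to the Practitioner.* The results are asymptotic, and no experiments are reported. The algorithm uses many pivots and is not in place. The theory suggests that tuning the number of pivots separately for each cache is the wrong aim. The steps for a large cache should be composed of whole steps for the smaller ones, and some loss has to be accepted and distributed among the levels.

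### 1.3 Outline

Section 2 fixes the model and defines plans. Section 3 proves the lower bound. We expose the bits of random keys only when they are needed, and show that in a period touching $2^a$ blocks the keys exceed a gain of $a$ bits by only $O(1)$ bits on average. The information bound limits the mean gain. We need to limit the excess over $a$, because a mean does not force a long piece to be cut in two.

Section 4 describes and analyzes the algorithm. Section 5 combines the two bounds, and Section 6 works out the consequences.

## 2. Setup and Groundwork

The input is a uniformly random permutation of $N$ distinct keys, stored in consecutive cells. A cell holds a key or a machine word, and registers count as cells. An algorithm handles keys by two *operations*: it compares the keys in two cells, or it copies a key from one cell to another. It may be randomized, but it must always sort correctly. In lower bounds all its other work is free.

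We use the ideal-cache model [13]. Memory is divided into blocks of $B$ consecutive cells. An $(M,B)$-cache holds up to $M/B$ blocks and is initially empty. A cell can be read or written only while its block is in the cache, and each loading of a block is a *miss*. For an algorithm $\mathcal A$, let
$$P_{\mathcal A}(M,B)=\frac BN\cdot \mathrm E(\text{number of misses under optimal replacement})$$
be its number of *passes*. The algorithm may be tuned to any caches we like, but the same sequence of accesses is measured against each cache. All constants hidden in $O(\cdot)$ are absolute.

**Definition 2.1.** A *plan of length $\ell$* assigns to each real $\mu\ge1$ a finite set $C(\mu)\subset(0,\ell)$ such that

1. $C(\mu)$ cuts $[0,\ell]$ into pieces of length at most $\mu$, and
2. $C(\mu)\supseteq C(\mu')$ whenever $\mu\le\mu'$.

We write $c(\mu)=|C(\mu)|+1$ for the number of pieces. For a random plan, $\bar c(\mu)=\mathrm E\,c(\mu)$.

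One should think of $[0,\ell]$ as the bits that a key has to learn, and of $C(\mu)$ as the points at which it leaves a cache with exponent $\mu$. The function $c$ is nonincreasing, and
$$c(\mu)\ge\lceil \ell/\mu\rceil. \tag{1}$$

For $\lambda>0$, the *dyadic plan with base $\lambda$* lets $C(\mu)$ consist of the multiples of the largest number $\lambda2^r\le\mu$ with $r\in\mathbb Z$. Writing $\{x\}$ for the fractional part of $x$, it satisfies
$$c(\mu)\le1+2^{\{\lg(\mu/\lambda)\}}\,\ell/\mu\le1+2\ell/\mu. \tag{2}$$

## 3. The Average Miss Count of an Arbitrary Algorithm

Fix an algorithm $\mathcal A$ and a block size $B$. We take the keys to be independent, uniformly random, infinite bit strings, ordered lexicographically. Their order is then a random permutation. Pushing keys down a binary tree as they are compared is an idea of Atallah and Kosaraju [5], and cutting a computation into periods with few distinct accesses goes back to Hong and Kung [14].

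### 3.1 Exposing Bits

At every moment each key has an *exposed prefix*, initially empty. Two keys are *separated* if neither exposed prefix is a prefix of the other. To separate two keys, we repeatedly expose the next bit of the one with the shorter prefix, breaking ties by a fixed rule, until they are separated. We separate

- at the start, all pairs of keys that share an input block;
- two different keys, whenever the algorithm compares them;
- after each copy, the copied key and every other key in the target block.

Thus, between operations, different keys in one block are always separated.

The *history* consists of the coin flips of $\mathcal A$ and the exposed bits. It determines the outcomes of all comparisons so far, and hence the next operation. Given the history, the unexposed bits are independent and uniform.

### 3.2 What a Key Learns in a Window

A *window* is a sequence of consecutive operations such that the history before an operation determines whether that operation belongs to the window.

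Consider the moments at which a window touches a block for the first time, taking the blocks of one operation one after the other. The keys in that block that belong to no earlier class form a new *class*. Let $X$ be the union of the classes. We note three facts.

- $|X|$ is at most $B$ times the number of blocks touched.
- Every key involved in a separation during the window already belongs to a class.
- When a class is formed, its keys are pairwise separated, and none of their bits has yet been exposed in the window.

The *gain* $g_x$ of a key $x$ is the number of its bits exposed during the window.

**Lemma 3.1.** *Let $a\ge1$ be an integer. For a window that touches at most $2^a$ blocks,*
$$\mathrm E\sum_{x\in X}\max\{0,g_x-a\}\le4\,\mathrm E|X|.$$

*Proof.* View finite bit strings as nodes of the infinite binary tree, and keys as infinite paths. Exposing a bit of a key is a *move* from the node given by its exposed prefix. Let $V$ be the set of nodes from which some move is made during the window.

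Let $\pi_x$ be the exposed prefix of $x$ at the start of the window. The *tail* of $x$ consists of the nodes on its path of depth at least $|\pi_x|+a$. Let $t_v$ be the number of keys in $X$ whose tail contains $v$. The sum in the lemma counts the moves that keys make from nodes of their own tails. Since $t\le1+\binom t2$ for all integers $t\ge0$, this sum is at most
$$\sum_{v\in V}t_v\le|V|+\sum_v\binom{t_v}2. \tag{3}$$

To bound $|V|$, consider the first move from a node $v$. It is made by a key $x$ that is being separated from a key $y\in X$ whose path contains $v$. Given the history and all of $y$, the next bit of $x$ is uniform. So with probability $1/2$ the two paths part at $v$. The paths of the keys in $X$ have at most $|X|$ branching nodes altogether. Hence $\mathrm E|V|\le2\,\mathrm E|X|$.

The last sum in (3) counts the common tail nodes of pairs of keys. Keys in the same class have disjoint tails. Now consider the moment at which a class is formed, and a key $x$ from an earlier class. Condition on the history and on all of $x$. The keys of the new class are pairwise separated, so at most one of them, say $y$, has $\pi_y$ on the path of $x$. The tails of the others avoid this path.

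The bits of $y$ beyond $\pi_y$ are uniform. So the expected number of nodes of the tail of $y$ on the path of $x$ is $\sum_{i\ge a}2^{-i}=2^{1-a}$. Summing over $x$ and over the at most $2^a$ classes gives
$$\mathrm E\sum_v\binom{t_v}2\le2^a\cdot2^{1-a}\,\mathrm E|X|=2\,\mathrm E|X|.\qquad\square$$

The lemma allows the blocks to be chosen adaptively. A key that is located by binary search can gain far more than $a$ bits, but the lemma shows that such excess is paid for by the other keys that have to be loaded.

### 3.3 From Windows to Plans

**Theorem 3.2.** *For every $\delta\in(0,1/2)$ there is an $m_0$ with the following property. For every sorting algorithm $\mathcal A$ and all $N,B$ with $n\ge m_0$, there is a random plan of length $(1-\delta)n$ such that*
$$P_{\mathcal A}(M,B)\ge(1-\delta)\,\bar c\bigl((1+\delta)m\bigr)\qquad\text{for all }M\text{ with }m\ge m_0.$$

*Proof.* Let $\eta=\delta/8$, and let $m_0$ be an integer that is large in terms of $\eta$. Put $a_0=m_0$ and $a_{j+1}=\lceil(1+\eta)a_j\rceil$. Let $J$ be the first index with $a_J\ge(1+\eta)n$.

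*Windows and misses.* Regard the whole execution as the only window of order $J+1$. For $j=J,\dots,0$, cut each window of order $j+1$ greedily into maximal sequences of operations that touch at most $2^{a_j}$ blocks. These are the windows of order $j$.

Let $W_j$ be their number. Let $S_j$ be the sum, over these windows, of the number of blocks touched. Then $S_j\ge S_{j+1}$ for $j<J$.

An operation touches at most two blocks. So each window of order $j$, except the last one in its parent, touches at least $2^{a_j-1}$ blocks. It follows that $W_j-W_{j+1}\le2^{1-a_j}S_j$, and hence $W_j-1\le2^{2-a_j}S_j$.

At most $2^m$ blocks are in the cache when a window starts, and none are when the execution starts. So under any replacement policy the number of misses is at least
$$S_j-2^m(W_j-1)\ge(1-2^{2+m-a_j})\,S_j. \tag{4}$$

*Cuts.* For a key $x$, let $d_x(t)$ be the number of its bits exposed up to time $t$, not counting the separations at the start. Let $d_x$ be the final value. Each window corresponds to a subinterval of $[0,d_x]$ whose length is the gain of $x$ in that window.

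Suppose that $x$ has gain $g>(1+\eta)a_i$ in a window of order $i$. Then we place *extra points of order $i$* that divide the corresponding subinterval into $\lceil g/((1+\eta)a_i)\rceil$ equal parts. If $e\ge1$ points are placed, then $g>e(1+\eta)a_i$, so $e\le(g-a_i)/(\eta a_i)$.

Let $D_j(x)$ consist of the values $d_x(t)$ at the boundaries of the windows of order $j$, together with all extra points of order at least $j$. Then $D_j(x)\supseteq D_{j+1}(x)$, and $D_j(x)$ cuts $[0,d_x]$ into pieces of length at most $(1+\eta)a_j$.

Let $z_j(x)$ be the number of these pieces. It is at most the number of windows of order $j$ with $x\in X$, plus the number of extra points of order at least $j$. Applying Lemma 3.1 to every window, and using that the $a_i$ grow geometrically, we get
$$\mathrm E\sum_xz_j(x)\le B\,\mathrm ES_j+\sum_{i\ge j}\frac{4B\,\mathrm ES_i}{\eta a_i}\le(1+\eta)\,B\,\mathrm ES_j. \tag{5}$$

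*Total gain.* A correct algorithm compares any two keys that are neighbors in the sorted order. It follows that at the end all keys are pairwise separated. Indeed, suppose that the exposed prefix of $x$ were a prefix of that of $y$. The neighbor of $x$ in the direction of $y$ would then begin with the same prefix, and it would not be separated from $x$.

Therefore at most $N2^{-\delta n/2}$ keys end with at most $\lg N-\delta n/2$ exposed bits. The separations at the start expose more than $t=\lg B+\delta n/2$ bits of a key only if another key of its block agrees with it in the first $\lfloor t\rfloor$ bits. This has probability at most $2^{1-\delta n/2}$. So a uniformly chosen key $x$ has $d_x\ge(1-\delta)n$ with probability at least $1-\eta$.

*The plan.* Run $\mathcal A$ and choose a key $x$ uniformly, conditioning on $d_x\ge(1-\delta)n$. For $\mu\ge(1-\delta)n$ let $C(\mu)$ be empty. For smaller $\mu$ let
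$$C(\mu)=D_j(x)\cap\bigl(0,(1-\delta)n\bigr),$$
where $j$ is the largest index with $(1+\eta)a_j\le\mu$. If there is no such index, use $D_0(x)\cup\mathbb Z$ in place of $D_j(x)$. This defines a plan.

If $m>n$, the assertion is clear, since $\bar c((1+\delta)m)=1$ and every key has to be loaded. Otherwise, let $j$ be the least index with $a_j\ge(1+\eta)m$. Then $a_j\le(1+\eta)^2m+1$, so $(1+\eta)a_j\le(1+\delta)m$. The factor in (4) is at least $1-\eta$. With (5) we obtain
$$\bar c\bigl((1+\delta)m\bigr)\le\frac{\mathrm E\sum_xz_j(x)}{(1-\eta)N}\le\frac{1+\eta}{(1-\eta)^2}\,P_{\mathcal A}(M,B)\le\frac{P_{\mathcal A}(M,B)}{1-\delta}.\qquad\square$$

## 4. Partitioning According to a Plan

The algorithm chooses its pivots in advance, as samplesort does. The plan determines only the order in which keys are compared with pivots. Recursively buffered trees are used in [3, 13], linked blocks for the groups in [16], and the reuse of memory that has just been read in [7]. We have to combine these devices without losing a constant factor on any level.

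### 4.1 The Algorithm

The parameters are

- a power of two $L\ge4$;
- an integer $H$ and a plan of length at least $H$;
- a nondecreasing function $s(h)$ with positive integer values, any two of which are equal or have an integer ratio of at least $L$.

We put $b(h)=L\,2^hs(h)$.

*Intervals.* For each integer $\mu$, round the points of $C(\mu)$ down to integers. They cut $[0,H]$ into intervals of length at most $\mu$. These partitions are nested, and for $\mu=1$ the pieces are the unit intervals. Add $[0,H]$ and further intervals to obtain a binary tree $\mathcal I$, in which every interval longer than $1$ is split at one point into its two children.

For every integer $\mu$, the maximal intervals of $\mathcal I$ of length at most $\mu$ partition $[0,H]$, and there are at most $c(\mu)$ of them.

*Pivots and queues.* Draw $2^H-1$ pivots at random and sort them. They form a complete binary search tree with leaves at depth $H$. Every node has a queue of keys, and initially all non-pivot keys are in the queue of the root.

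A queue is a linked list of *chunks*. A chunk of size $\sigma$ consists of $\sigma$ consecutive cells for keys and one for a link. If depth $i$ is the split point of $J\in\mathcal I$, the queues at depth $i$ use chunks of size $s(|J|)$. At depths $0$ and $H$ they use size $s(H)$.

A chunk is released as soon as it holds no key of its queue. So a queue with $y$ keys occupies between $y/\sigma$ and $y/\sigma+2$ chunks. For each size, the free chunks form a stack, so that the chunk released last is reused first. Fresh memory is taken when this stack is empty.

*Partitioning.* For $I=[i,j]\in\mathcal I$ and a node $v$ at depth $i$, the following procedure moves $r$ keys from the queue of $v$ to the queues at depth $j$.

```
procedure Route(I, v, r)
  while r > 0 do
    r' ← min(r, b(|I|));  r ← r − r'
    if |I| = 1 then
      remove r' keys from the queue of v, one at a time; compare each
      with the pivot of v and append it to the queue of the proper child
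    else
      let [i,l] and [l,j] be the children of I
      Route([i,l], v, r')
      for each descendant w of v at depth l do
        Route([l,j], w, number of keys in the queue of w)
```

One iteration of the while loop is a *batch*. It is *full* if $r'=b(|I|)$.

The algorithm calls Route on $[0,H]$, the root, and all non-pivot keys. It then copies the $2^H$ groups and the pivots to the output and sorts each group by a standard method. We call it a *plan quicksort*.

### 4.2 Analysis

Fix an integer $\mu$ with $1\le\mu\le H$, and put $\sigma=s(\mu)$. An interval of $\mathcal I$ is *short* if its length is at most $\mu$, and *long* otherwise. Let $p$ be the number of maximal short intervals, so that there are $p-1$ long ones. Let $p'$ be the number of depths whose chunk size exceeds $\sigma$.

**Lemma 4.1.** *There is a constant $K$ such that if $\sigma\ge LB$, $M\ge K\,b(\mu)$, and $2^Hs(H)\le N$, then partitioning takes at most*
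$$(1+O(1/L))\,p+O(p'+1)$$
*passes, even with least-recently-used replacement.*

*Proof.* Consider a call for a maximal short interval $I$. The chunk size at each endpoint of $I$ is at least $\sigma$. Call $I$ *regular* if both are equal to $\sigma$.

Divide the call into *runs* of consecutive batches, each run except the last handling exactly $b(\mu)$ keys. This is possible because $b(|I|)$ divides $b(\mu)$. At the start of a run, all queues strictly inside $I$ are empty. We claim that a run with $r$ keys touches at most
$$\alpha\,r/B+O(2^{|I|}\sigma/B) \tag{6}$$
blocks, where $\alpha=1+O(1/L)$ if $I$ is regular and $\alpha=O(1)$ otherwise.

The node records, the recursion stack, and the tops of the free stacks account for $O(2^{|I|})$ blocks. We treat the chunks according to their size.

*Size greater than $\sigma$.* Such chunks occur only if $I$ is not regular, and only in the input queue and the output queues. These queues are read or written sequentially, which touches $O(r/B+2^{|I|})$ blocks.

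*Size $\sigma$.* Of the chunks in use at the start, the run touches at most $r/\sigma+2$ in the input queue and one in each output queue. Since the free chunks form a stack, the number of other chunks touched is the largest increase, during the run, in the number of chunks in use.

Only $O(2^{|I|})$ queues change. So this increase is at most $y/\sigma+O(2^{|I|})$, where $y$ is the largest increase in the number of keys held in queues of chunk size $\sigma$. We have $y=0$ if $I$ is regular, and $y\le r$ in any case. Each chunk meets at most $\sigma/B+2\le(1+2/L)\sigma/B$ blocks.

*Size less than $\sigma$.* Such chunks are in use only at the split points of short intervals $J$ that are currently on the recursion stack. At the split point of $J$ there are at most $b(|J|)$ keys, in at most $2^{|J|}$ queues. They occupy $O(L2^{|J|})$ chunks.

The intervals on the stack have distinct lengths. So for a size $\sigma'<\sigma$, at most $O(L2^h)$ chunks are in use at a time, where $h\le|I|$ is largest with $s(h)=\sigma'$. By the stack discipline, no more than that are touched. Summing over $\sigma'$ gives $O(L2^{|I|})$ chunks. Each meets at most $\sigma/(LB)+2\le3\sigma/(LB)$ blocks.

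This proves (6). In particular, a run touches $O(b(\mu)/B)$ blocks. For a suitable $K$ they all fit into the cache, and each is loaded at most once during the run.

Every key passes through each maximal short interval once, and at most $2p'$ of these intervals are not regular. So the first terms of (6) add up to $(1+O(1/L))p+O(p')$ passes. In a run with $b(\mu)$ keys, the second term is $O(r/(LB))$, which adds $O(p/L)$ passes.

It remains to pay $O(2^{|I|}\sigma/B)$ misses for each call of a maximal short interval $I$, and $O(1)$ misses for each call of a long interval. This also covers the loops that make these calls. Charge each such call to the innermost full batch that encloses it, or to the initial call if there is none.

A call has at most one batch that is not full. By induction down $\mathcal I$, the calls charged to one full batch of $J=[i_0,j_0]$ therefore have distinct pairs (interval, node). An interval starting at depth $i$ occurs in at most $2^{i-i_0}$ of these pairs. For the maximal short intervals $[i,j]\subset J$ we have
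$$\sum 2^{i-i_0}\,2^{j-i}\le2^{|J|+1},$$
since their right endpoints are distinct. The long intervals have distinct split points, so they contribute at most $2^{|J|}$ pairs.

The charge to the batch is thus $O(2^{|J|}\sigma/B)$. Since $s(|J|)\ge\sigma$, this is $O(1/(LB))$ per key of the batch. Every key lies in one batch of each long interval, so these charges total $O(p/L)$ passes. By the same count, the initial call is charged $O(2^H\sigma/B)=O(N/B)$ misses. $\square$

### 4.3 Choosing the Parameters

We use two known bounds for sorting $y$ keys. Binary mergesort incurs $O(1+(y/B)\lg(2+y/M))$ misses if $M/B$ exceeds a constant. Funnelsort incurs $O(1+(y/B)(1+\log_My))$ misses if $M\ge B^2$ [13]. Both algorithms are cache-oblivious.

**Theorem 4.2.** *For every $\delta\in(0,1/2)$ there are $m_0$ and $\beta>0$ such that the following holds.*

*(a) Let $n\ge m_0$. For every random plan of length $n$ there is a plan quicksort, depending on $B$ but not on $M$, with*
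$$P(M,B)\le(1+\delta)\,\bar c\bigl((1-\delta)m\bigr)+O(1)\qquad\text{whenever }m\ge m_0.$$
*It makes $N\lg N+O(N)$ comparisons on average.*

*(b) For every random plan of length $\lg N$ there is a cache-oblivious plan quicksort with*
$$P(M,B)\le(1+\delta)\,\bar c\bigl((1-\delta)\lg M\bigr)+O(1)\qquad\text{whenever }2^{m_0}\le M\le N\text{ and }B\le M^\beta.$$

*Proof.* The algorithm first draws the plan. We take $L$ large in terms of $\delta$, and $m_0$ large in terms of $L$.

The group of a fixed non-pivot key extends on each side for at most $N/2^H$ keys in expectation. So its expected size is at most $3N/2^H$. By Jensen's inequality, we may substitute this value for $y$ inside the logarithms when bounding the cost of sorting the groups.

(a) Let $s(h)=LB$ for all $h$, let $H=\lfloor n-\lg n\rfloor$, and use mergesort for the pivots and the groups. Then $2^Hs(H)\le N$. Drawing and sorting the pivots takes $O(H2^H)=O(N/B)$ steps, and filling the first queue takes $O(1)$ passes.

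The groups cost $O(\lg(2+6n2^{-m}))$ passes. This is $O(1+(\lg n)^2/m)$, and hence $O(1+n/(Lm))$.

Apply Lemma 4.1 with $\mu=\min\{H,\lfloor m-\lg(KL^2)\rfloor\}$. We have $p'=0$. Moreover $p\le c((1-\delta)m)$, because either $\mu\ge(1-\delta)m$ or $p=1$. By (1), the term $O(n/(Lm))$ is absorbed in the factor $1+\delta$.

A non-pivot key takes part in $H$ comparisons during partitioning. Sorting the groups adds at most $\lg(3N/2^H)$ comparisons per key on average, and sorting the pivots adds $O(N)$ in total.

(b) Since $B$ is unknown, the chunk size has to grow with the length of the interval. A change of size prevents the reuse of chunks, so we let it happen rarely and at random places.

Write $\ell=\lg N$. Choose $\theta$ uniformly from $\{0,\dots,L-1\}$, and put $G_j=2^{\theta+Lj}$ for $j\in\mathbb Z$. For $G_j\le h<G_{j+1}$, let $s(h)$ be the largest power of $L$ not exceeding $2^{G_j/L}$.

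We also adapt the plan. For $G_j\le\mu<G_{j+1}$, let $\mu^-=G_j\lfloor\mu/G_j\rfloor$. Round the points of $C(\mu^-)\cup\{\ell\}$ down to multiples of $G_j$, add all multiples of $G_{j+1}$, and let $C'(\mu)$ consist of the resulting points in $(0,\ell)$.

Since $\mu^-$ is a multiple of $G_j$, the pieces have length at most $\mu$. The sets are nested, because for $\mu'\ge G_{j+1}$ all points of $C'(\mu')$ are multiples of $G_{j+1}$. So $C'$ is a plan, and
$$c'(\mu)\le c(\mu^-)+1+\ell/G_{j+1},\qquad c'(\mu)\le1+\ell/G_j. \tag{7}$$

Run the algorithm with $C'$ and $H=\lfloor(1-1/L)\ell\rfloor$, using funnelsort for the pivots and the groups. Let $\beta=1/(4L2^L)$. For a given cache, put $\mu=\lfloor(1-2/L)\lg M\rfloor\le H$.

For all $h$ we have $2^{h/(L2^L)}/L\le s(h)\le2^{h/L}$. It follows that $2^Hs(H)\le N$, that $b(\mu)\le LM^{1-1/L}\le M/K$, and that $s(\mu)\ge M^{2\beta}/L\ge LB$. So Lemma 4.1 applies. The pivots and the first queue cost $O(1)$ passes, and the groups cost $O(1+\ell/(L\mu))$ passes.

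Let $G_j\le\mu<G_{j+1}$. A depth other than $0$ and $H$ has chunk size greater than $s(\mu)$ only if it splits an interval of length at least $G_{j+1}$. There are at most $\ell/G_{j+1}$ intervals of exactly this length. There are at most $c'(G_{j+1})-1\le\ell/G_{j+1}$ longer ones. Hence $p'\le2+2\ell/G_{j+1}$.

Now $G_j=2^{\lfloor\lg\mu\rfloor-t}$, where $t$ is uniform in $\{0,\dots,L-1\}$. This gives $\mathrm E(\ell/G_{j+1})=O(\ell/(L\mu))$. To bound $p\le c'(\mu)$ we distinguish two cases.

- If $2^t\ge\sqrt L$, then $\mu^-\ge(1-L^{-1/2})\mu$, and we use the first bound in (7).
- If $2^t<\sqrt L$, the second bound gives $c'(\mu)\le1+2^{t+1}\ell/\mu$. These values of $t$ contribute $O(1+\ell/(\mu\sqrt L))$ to the expectation.

Altogether,
$$P(M,B)\le(1+O(1/L))\,\bar c\bigl((1-L^{-1/2})\mu\bigr)+O\bigl(1+\ell/(\mu\sqrt L)\bigr).$$
For large $L$, the assertion follows from (1). $\square$

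The upper bounds use only the randomness of the algorithm, so they hold for every input with distinct keys.

## 5. Multi-Pivot Quicksort Is Asymptotically Optimal on All Levels

**Theorem 5.1.** *For every $\varepsilon>0$ there are $m_0$ and $\beta>0$ such that the following holds for every comparison-based sorting algorithm $\mathcal A$.*

*(a) For all $N,B$ with $n\ge m_0$ there is a plan quicksort $\mathcal Q$ such that*
$$P_{\mathcal Q}(M,B)\le(1+\varepsilon)\,P_{\mathcal A}(M,B)+O(1)$$
*for all $M$ with $m\ge m_0$ simultaneously.*

*(b) For every $N$ there is a plan quicksort that satisfies this inequality for all $M,B$ with $2^{m_0}\le M\le N$ and $B\le M^\beta$ simultaneously.*

*Proof.* (a) Let $\delta$ be small, and take the random plan of length $(1-\delta)n$ from Theorem 3.2. Shrink it by the factor $\rho=(1-\delta)/(1+\delta)$, that is, use the cuts $\rho\,C(\mu/\rho)$ for parameter $\mu$. The shrunken plan has length at least $(1-3\delta)n$. Append a dyadic plan to reach length $n$, with a cut at the junction.

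By (2) and (1), the piece count $c'$ of the new plan satisfies
$$c'\bigl((1-\delta)m\bigr)\le c\bigl((1+\delta)m\bigr)+1+\frac{6\delta n}{(1-\delta)m}\le(1+O(\delta))\,c\bigl((1+\delta)m\bigr)+1.$$
Theorem 4.2(a) and Theorem 3.2 now give the assertion.

(b) An $(M,1)$-cache can simulate an $(M,B)$-cache with $B$ misses for each miss. Hence $P_{\mathcal A}(M,B)\ge P_{\mathcal A}(M,1)$. Apply Theorem 3.2 with block size $1$, modify the plan as in (a), and use Theorem 4.2(b). $\square$

## 6. The Optimal Miss Counts

### 6.1 One Level

Theorem 3.2 and (1) immediately give the following bound.

**Corollary 6.1.** *For every $\varepsilon\in(0,1)$ and all sufficiently large $m$ and $n$, every sorting algorithm needs at least $(1-\varepsilon)\lceil(1-\varepsilon)n/m\rceil$ passes.*

For example, if $M/B=(N/B)^{0.9}$, then $2-o(1)$ passes are needed, although the information bound is only $1.11$.

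Conversely, Theorem 4.2(a) with the dyadic plan of base $(1-\delta)m$ gives $(1+O(\delta))n/m+O(1)$ passes. So when $n/m$ is large, it is the optimum for a single known cache. We measure losses against this value.

### 6.2 Several Levels

**Lemma 6.2.** *Let $1\le\mu_1<\dots<\mu_k<\mu_{k+1}=2\mu_1$. Every plan of length $\ell$ satisfies*
$$\sum_{i=1}^k(\mu_{i+1}-\mu_i)\,c(\mu_i)\ge\ell.$$

*Proof.* Take a piece of $C(\mu_k)$, say of length $x$, and let $j$ be the least index with $x\le\mu_j$. It contains at least one piece of $C(\mu_i)$ for $i\ge j$, and at least two for $i<j$. So it contributes at least $(2\mu_1-\mu_j)+2(\mu_j-\mu_1)=\mu_j\ge x$ to the sum. Add over all pieces. $\square$

Let
$$\gamma_k=\frac1{k(2^{1/k}-1)}.$$
Then $\gamma_1=1$, $\gamma_2\approx1.207$, $\gamma_3\approx1.282$, and $\gamma_k\to\lg e$. The reciprocal of $\gamma_k$ is the scheduling bound of Liu and Layland [17]. The limit also governs the problem of de Bruijn and Erdős on successively subdividing a circle [11].

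**Theorem 6.3.** *For every $\varepsilon\in(0,1)$ there is an $m_0$ such that the following holds for $n\ge m_0$ and any caches $(M_1,B),\dots,(M_k,B)$ with exponents $m_1,\dots,m_k\ge m_0$.*

*(a) Some plan quicksort has $P(M_i,B)\le(\gamma_k+\varepsilon)\,n/m_i+O(1)$ for all $i$.*

*(b) If $m_1<\dots<m_k<m_{k+1}:=2m_1$, then every sorting algorithm satisfies*
$$\sum_{i=1}^k(m_{i+1}-m_i)\,P(M_i,B)\ge(1-\varepsilon)\,n. \tag{8}$$
*In particular, $P(M_i,B)\ge(1-\varepsilon)\,\gamma\,n/m_i$ for some $i$, where $1/\gamma=\sum_i(m_{i+1}/m_i-1)$. If $m_1,\dots,m_{k+1}$ form a geometric progression, then $\gamma=\gamma_k$.*

*Proof.* (a) Number the caches so that the fractional parts $\theta_i=\{\lg m_i\}$ are nondecreasing, and extend this sequence by $\theta_{i-k}=\theta_i-1$. With probability
$$q_j=\gamma\,(2^{\theta_j-\theta_{j-1}}-1)$$
use the dyadic plan with base $(1-\delta)m_j$, where $\gamma$ makes the probabilities sum to $1$. The $k$ differences $\theta_j-\theta_{j-1}$ sum to $1$, so $\gamma\le\gamma_k$ by convexity.

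For $\mu=(1-\delta)m_i$, the expectation of the factor $2^{\{\lg(\mu/\lambda)\}}$ in (2) is at most
$$\sum_{j=i-k+1}^i\gamma\,(2^{\theta_j-\theta_{j-1}}-1)\,2^{\theta_i-\theta_j}=\gamma\,(2^{\theta_i-\theta_{i-k}}-1)=\gamma,$$
because the sum telescopes. Apply Theorem 4.2(a) with $\delta$ small.

(b) Apply Lemma 6.2 with $\mu_i=(1+\delta)m_i$ to the random plan of Theorem 3.2, and take expectations. This gives (8). If all $P(M_i,B)$ were smaller than $(1-\varepsilon)\gamma n/m_i$, the left side of (8) would be smaller than $(1-\varepsilon)n$. $\square$

*Example: two levels.* Let $m_1<m_2<2m_1$, and ignore the error terms. The dyadic plans with bases $m_1$ and $m_2$ give the pairs of pass counts
$$(n/m_1,\ n/m_1)\qquad\text{and}\qquad(2n/m_2,\ n/m_2).$$
Both pairs attain (8) with equality, and each attains the information bound for one cache. So the optimal pairs form exactly the segment between them. The two strategies from the introduction, and their mixtures, cannot be improved.

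*Example: three levels.* With 64-byte blocks, the caches used in [6] have exponents $9$, $12$, and $17$. For large exponents in these proportions, every sorting algorithm loses a factor of about $68/55\approx1.236$ on some level.

### 6.3 Cache-Oblivious Sorting

**Theorem 6.4.** *For every $\varepsilon>0$ there are $m_0$ and $\beta>0$ such that the following holds.*

*(a) A randomized cache-oblivious plan quicksort satisfies*
$$P(M,B)\le(\lg e+\varepsilon)\,n/m+O(1)\qquad\text{whenever }2^{m_0}\le M\le N\text{ and }B\le M^\beta.$$

*(b) For every sorting algorithm, all $N,B$ with $n\ge m_0$, and every $m_1\ge m_0$, there is an $M$ with $m_1\le m\le2m_1$ and*
$$P(M,B)\ge(\lg e-\varepsilon)\,n/m.$$

*Proof.* (a) Use the dyadic plan with base $2^\xi$, where $\xi$ is uniform in $[0,1)$. For every $\mu$, the factor in (2) has expectation $\int_0^12^t\,dt=\lg e$. Apply Theorem 4.2(b), and note that $\lg N/\lg M\le n/m$ for $M\le N$.

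(b) Choose $k$ with $\gamma_k\ge\lg e-\varepsilon/2$. Apply Theorem 6.3(b), with a smaller $\varepsilon$, to the caches with $M_i/B=\lceil2^{\,2^{(i-1)/k}m_1}\rceil$ for $i=1,\dots,k$. The corresponding $\gamma$ tends to $\gamma_k$ as $m_1$ grows. $\square$

The lower bound holds even if the algorithm knows $N$ and $B$, and knows $\lg(M/B)$ up to a factor of two. Since it holds for $B=1$, no assumption that blocks are small can remove the loss.

## 7. Conclusion

The cache misses of a comparison-based sorting algorithm, for all large caches at once, are governed by nested partitions of an interval, and multi-pivot quicksort realizes every such partition. In this sense no other sorting method has a better memory behavior. The nesting has a price, which is $\gamma_k$ in the worst case on $k$ levels and $\lg e$ when the cache size is unknown.

Two cases remain open. The first is a hierarchy whose block sizes are both different and large, for instance all $B\le\sqrt M$. The lower bounds still apply there, but we have no matching algorithm, and the trade-off of [10] suggests a larger constant. The second is the additive $O(1)$ in the upper bounds, which matters when the data pass through a cache only a few times. It would be interesting to know whether an in-place multi-pivot quicksort can remove it.
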